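\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{}{,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ep}{\mathbb{E}_{\mathrm{pop}}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hF}{\widehat F}
\newcommand{\hG}{\widehat G}
\newcommand{\hS}{\widehat S}
\newcommand{\hmu}{\hat\mu}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ind}[1]{1\{#1\}}

\title{Elementary validity proofs for shape-constrained bounds on a
population mean under biased sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When selection probabilities are unknown but have bounded ratios, a population
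mean can only be confined to an interval. \citet{MWZ} showed that this interval
remains valid after adding any constraint that the oracle-weighted empirical
distribution satisfies with probability tending to one. We prove their theorem,
in full generality, from one deterministic inequality and one moment bound,
without quoting a limit theorem. We then verify its hypothesis for parametric,
symmetric and log-concave populations from a single finite-sample inequality,
obtained by thinning the biased sample into an unbiased one. This replaces the
Poissonization, weak convergence of processes and Gaussian tail theory of the
original analysis. It also yields the Kolmogorov--Smirnov bound of that paper
with a smaller constant.
\end{abstract}

\section{Introduction}

Surveys and observational studies often reach some members of a population more
easily than others, to a degree that the analyst can bound but not measure.
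The data then determine a range of values for the population mean, and it is
natural to narrow that range using whatever is known about the shape of the
outcome distribution.

The model is as follows. Each unit has an outcome $Y \sim F$, with finite mean
$\mu$, and a selection probability $\pi \in (0,1]$. Units are drawn
independently, and each is kept with probability $\pi$, until $n$ have been
kept. Writing $\Ep$ for expectation over the population, the sampled pairs
$(Y_i,\pi_i)$ are therefore independent and identically distributed, with
\begin{equation}\label{eq:model}
\E[g(Y_i,\pi_i)] = \Ep[\pi\, g(Y,\pi)] \,/\, \Ep[\pi].
\end{equation}
We observe the $Y_i$, and we know that $\max_i\pi_i/\min_i\pi_i\le\gamma$.
For a weight vector $w$, put $\hF_w(y)=\sum_i w_i\ind{Y_i\le y}$. An oracle who
knew the $\pi_i$ could use
\[
w_i^*=\pi_i^{-1}\Big/\sum_{j=1}^n\pi_j^{-1},\qquad
\hF^*=\hF_{w^*},\qquad \hmu^*=\sum_{i=1}^n w_i^*Y_i .
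\]
\citet{AL} bounded $\mu$ by optimizing $\sum_i w_iY_i$ over all weights
compatible with $\gamma$. \citet{MWZ}, henceforth MWZ, shortened the interval by
also restricting $\hF_w$ to a set that reflects the shape of $F$. We number
their results as in the arXiv version of June 2017.

Their validity argument has two parts. The main theorem notes that the oracle
weights are feasible, and then appeals to the consistency of the ratio
estimator $\hmu^*$. Three lemmas serve to check that particular sets contain
$\hF^*$. Between them, these lemmas use Donsker's theorem, a Poisson sample size,
a time change to Brownian motion, the reflection principle, and the tail theorem
of \citet{MS}.

This paper simplifies both parts. For the main theorem, we keep the feasibility
observation, which is due to Aronow and Lee and to MWZ, and dispense with the
limit of a ratio: the error is at most the absolute value of one centered
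average. The original proof of this part was already brief, so the saving here
is modest. The larger saving is in checking the hypothesis, where one short
application of Jensen's inequality serves all three shape constraints.

The ingredients have precedents. Centering the numerator of a ratio estimator
is standard; see \citet{P26} for a recent use. The view of importance weighting
as averaged rejection sampling is familiar in Monte Carlo work \citep{CR,Chen},
and \citet{Park} use rejection sampling to remove covariate shift. Our way of
passing a tail bound through Jensen's inequality, at the cost of a factor $e$,
is that of Kemperman \citep[see][Chapter 25]{SW} and \citet{Pan}. The closest
results to our finite-sample inequality are those of \citet{PX} and
\citet{P26}. They rest on bracketing entropy and on the inequalities of
McDiarmid or Bousquet, and they contain unspecified constants. For other
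developments on inference under bounded selection, see \citet{Tud},
\citet{Buc} and \citet{Ma}.

\section{Valid identification bounds via centering and thinning}

Let $\cC_{\gamma,n}$ be any set of distribution functions, possibly depending
on the data. Let $\hmu^-$ and $\hmu^+$ be the infimum and supremum of
$\sum_i w_iY_i$ subject to
\begin{equation}\label{eq:feasible}
\sum_{i=1}^n w_i=1,\qquad \frac{\max_i w_i}{\min_i w_i}\le\gamma,\qquad
\hF_w\in\cC_{\gamma,n}.
\end{equation}
Write $\Delta(\mu,\cI)$ for the distance from $\mu$ to $\cI=[\hmu^-,\hmu^+]$,
taken to be infinite if no weights are feasible. Probabilities are outer
probabilities where necessary. The following is Theorem 2.1 of MWZ.

\begin{theorem}\label{theo:main}
If $\P[\hF^*\in\cC_{\gamma,n}]\to1$, then $\Delta(\mu,\cI)\to_p0$.
\end{theorem}

The idea is that inverse probabilities are at least one, so the denominator of
$\hmu^*$ can be discarded instead of analyzed. Whenever
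$\hF^*\in\cC_{\gamma,n}$, this gives
\[
\Delta(\mu,\cI)\le\bigg|\frac1n\sum_{i=1}^n\frac{Y_i-\mu}{\pi_i}\bigg|,
\]
and the summands have mean zero. There is little left to remove. For
$\pi\equiv1$, $\gamma=1$ and no shape constraint, the theorem \emph{is} the weak
law of large numbers for integrable variables, so every proof must contain that
law. Ours adds only the displayed inequality, and proves the law in one line.
It uses nothing from the rest of this paper.

To apply the theorem, we need sets that contain $\hF^*$. From now on we assume,
as MWZ do in their lemmas, that $\pi_{\min}\le\pi\le\pi_{\max}$ throughout the
population, with $\pi_{\max}/\pi_{\min}\le\gamma$. We write $\|\cdot\|$ for the
supremum norm.

\subsection{Concentration of the oracle distribution}

Suppose that the oracle kept the $i$th observation with probability
$\pi_{\min}/\pi_i$. This second round of selection would cancel the first,
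leaving an ordinary sample from $F$ of expected size at least $n/\gamma$.
Weighting amounts to averaging over the extra coin flips, and averaging can only
help for a convex measure of error. The next lemma makes this precise.

\begin{lemma}\label{lemm:thin}
Let $(Y_i,v_i)$ be independent and identically distributed, with $v_i\in[0,1]$
and $\E[v_i\ind{Y_i\le y}]=qG(y)$ for some $q>0$ and distribution function $G$.
Then, for every $t>0$,
\[
\P\bigg[\sup_y\Big|\sum_{i=1}^n v_i\big(\ind{Y_i\le y}-G(y)\big)\Big|
\ge t\sum_{i=1}^n v_i\bigg]\le 2e\,\exp\big\{-nq(1-e^{-2t^2})\big\}.
\]
\end{lemma}

By \eqref{eq:model}, the choice $v_i=\pi_{\min}/\pi_i$ has $G=F$ and
$q=\pi_{\min}/\Ep[\pi]\ge1/\gamma$. Hence, for all $n$ and $t>0$,
\begin{equation}\label{eq:dkw}
\P\big[\|\hF^*-F\|\ge t\big]\le
2e\,\exp\big\{-n(1-e^{-2t^2})/\gamma\big\}.
\end{equation}
In particular, $\|\hF^*-F\|=O_p(n^{-1/2})$.

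\subsection{Identification bounds with shape constraints}

Each construction of MWZ involves a tolerance $d_n$, and each of their
tolerances satisfies $\sqrt n\,d_n\to\infty$. This is the only property we need.
Their parametric and symmetric sets are
\begin{align*}
\cC^{PAR}&=\bigcup_{\theta\in\Theta}\big\{H:\|H-F_\theta\|\le d_n+\delta^*\big\},\\
\cC^{SYM}&=\bigcup_{m\in\R}\Big\{H:\sup_y|H(m+y)+H(m-y)-1|\le d_n\Big\},
\end{align*}
where $\delta^*\ge0$ allows for misspecification. For log-concavity, let $\hS$
be the unweighted empirical distribution function, let $\hS_d=(\hS-d_n)_+$, and
let $L_m$ be the least log-concave majorant of
\[
U_m(y)=\frac{\gamma\hS_d(y)-(\gamma-1)\hS_d(\min\{y,m\})}
{\gamma-(\gamma-1)\hS_d(m)} .
\]
The set used for the upper endpoint is $\cC^{LC+}=\bigcup_m\{H:H\ge L_m\}$.
The lower endpoint is handled by applying the same construction to $-Y$.

\begin{corollary}\label{coro:sets}
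Suppose that $\sqrt n\,d_n\to\infty$. With probability tending to one:
\begin{enumerate}
\item[(a)] $\hF^*\in\cC^{PAR}$, if $\|F-F_\theta\|\le\delta^*$ for some
$\theta\in\Theta$;
\item[(b)] $\hF^*\in\cC^{SYM}$, if $F(m+y)+F(m-y)=1$ for some $m$ and all $y$;
\item[(c)] $\hF^*\in\cC^{LC+}$, if $F$ has a log-concave density.
\end{enumerate}
The corresponding identification intervals are therefore asymptotically valid.
\end{corollary}

Parts (a) and (b) are just the triangle inequality. For (c), the argument of
MWZ bounds $F$ from below, whereas Theorem \ref{theo:main} calls for a bound on
$\hF^*$. Our proof supplies this step.

\subsection{The asymptotic tail bound}

Validity does not depend on the precise constant in a tail bound. Still,
Lemma \ref{lemm:thin} is strong enough to recover the Kolmogorov--Smirnov bound
of MWZ, if we apply it separately on $k$ intervals of equal population mass.

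\begin{proposition}\label{prop:tail}
Let $V_\gamma=(3\gamma+1)/16$. For every integer $k\ge1$ and every $x>0$,
\begin{equation}\label{eq:tail}
\limsup_{n\to\infty}\ \P\bigg[\sqrt n\,\|\hF^*-F\|\ge
x\bigg(\sqrt{V_\gamma}+\sqrt{\frac{\gamma}{4k}}\bigg)\bigg]\le 8k\,e^{-x^2/2}.
\end{equation}
Consequently, if $V\ge V_\gamma$ and
$\rho_{\alpha,n}=\P[\sqrt n\,\|\hF^*-F\|\ge\{2V\log(1/\alpha)\}^{1/2}]$, then
\begin{equation}\label{eq:rho}
\liminf_{\alpha\to0}\ \liminf_{n\to\infty}\
\log\rho_{\alpha,n}\,/\,\log\alpha\ \ge1 .
\end{equation}
\end{proposition}

Lemma 2.2 of MWZ is \eqref{eq:rho}, with upper limits in place of lower limits,
for
\[
V=\frac{(1+\gamma)^2}{4\gamma}\,
\max_{0\le t\le1/2}\Big\{\frac{\gamma t}{1-t+\gamma t}-t^2\Big\}.
\]
Taking $t=1/2$ shows that this is at least
$(3\gamma+2-\gamma^{-1})/16\ge V_\gamma$, strictly so when $\gamma>1$. Their
lemma thus follows. We do not revisit the limiting constant in their symmetry
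lemma or their remarks on sharpness, since validity requires neither.

\section{Application: tolerances for a study of test scores}

MWZ analyze the scores of $n=847$ Aymara students, taking $\gamma=9$. For this
$\gamma$, their variance constant is about $1.96$, while $V_\gamma=1.75$. At this
sample size, their asymptotically justified parametric tolerance is about
$0.125$. The right side of \eqref{eq:dkw} is below $0.05$ at $t=0.16$. Thus, if
the parametric family is correct, the somewhat larger tolerance $0.16$ makes the
interval contain the oracle estimate $\hmu^*$ with probability at least $0.95$,
with no large-sample approximation.

\begin{thebibliography}{99}

\bibitem[Aronow and Lee(2013)]{AL}
Aronow, P. M. and Lee, D. K. (2013), ``Interval estimation of population means
under unknown but bounded probabilities of sample selection,''
\textit{Biometrika}, 100, 235--240.

\bibitem[B\"ucker(2026)]{Buc}
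B\"ucker, M. (2026), ``Sharp bounds for a mean under bounded
response-probability ratios,'' arXiv:2612.08073.

\bibitem[Casella and Robert(1996)]{CR}
Casella, G. and Robert, C. P. (1996), ``Rao-Blackwellisation of sampling
schemes,'' \textit{Biometrika}, 83, 81--94.

\bibitem[Chen(2005)]{Chen}
Chen, Y. (2005), ``Another look at rejection sampling through importance
sampling,'' \textit{Statistics \& Probability Letters}, 72, 277--283.

\bibitem[Ma et~al.(2026)]{Ma}
Ma, T., Verchand, K. A., Gao, C. and Samworth, R. J. (2026), ``Adaptive
confidence intervals with missing data,'' arXiv:2609.28336.

\bibitem[Marcus and Shepp(1972)]{MS}
Marcus, M. B. and Shepp, L. A. (1972), ``Sample behavior of Gaussian
processes,'' in \textit{Proceedings of the Sixth Berkeley Symposium on
Mathematical Statistics and Probability}, vol.~2, pp. 423--441.

\bibitem[Massart(1990)]{Mas}
Massart, P. (1990), ``The tight constant in the Dvoretzky--Kiefer--Wolfowitz
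inequality,'' \textit{The Annals of Probability}, 18, 1269--1283.

\bibitem[Miratrix et~al.(2018)]{MWZ}
Miratrix, L. W., Wager, S. and Zubizarreta, J. R. (2018), ``Shape-constrained
partial identification of a population mean under unknown probabilities of
sample selection,'' \textit{Biometrika}, 105, 103--114; arXiv:1706.07550.

\bibitem[Panchenko(2003)]{Pan}
Panchenko, D. (2003), ``Symmetrization approach to concentration inequalities
for empirical processes,'' \textit{The Annals of Probability}, 31, 2068--2081.

\bibitem[Park et~al.(2022)]{Park}
Park, S., Dobriban, E., Lee, I. and Bastani, O. (2022), ``PAC prediction sets
under covariate shift,'' in \textit{International Conference on Learning
Representations}.

\bibitem[Pournaderi(2026)]{P26}
Pournaderi, M. (2026), ``Weighted conformal prediction under covariate shift:
process limits, estimated weights and efficiency,'' arXiv:2611.20052.

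\bibitem[Pournaderi and Xiang(2024)]{PX}
Pournaderi, M. and Xiang, Y. (2024), ``Training-conditional coverage bounds
under covariate shift,'' arXiv:2405.16594.

\bibitem[Pr\'ekopa(1973)]{Pre}
Pr\'ekopa, A. (1973), ``On logarithmic concave measures and functions,''
\textit{Acta Scientiarum Mathematicarum}, 34, 335--343.

\bibitem[Reeve(2024)]{Ree}
Reeve, H. W. J. (2024), ``A short proof of the
Dvoretzky--Kiefer--Wolfowitz--Massart inequality,'' arXiv:2403.16651.

\bibitem[Shorack and Wellner(1986)]{SW}
Shorack, G. R. and Wellner, J. A. (1986), \textit{Empirical Processes with
Applications to Statistics}, New York: Wiley.

\bibitem[Tudball et~al.(2023)]{Tud}
Tudball, M. J., Hughes, R. A., Tilling, K., Bowden, J. and Zhao, Q. (2023),
``Sample-constrained partial identification with application to selection
bias,'' \textit{Biometrika}, 110, 485--498.

\end{thebibliography}

\section*{Appendix: Proofs}

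\subsection*{Proof of Theorem \ref{theo:main}}

By \eqref{eq:model}, the variables $X_i=(Y_i-\mu)/\pi_i$ are integrable with
mean zero. Let $\bar X$ be their average. If $\hF^*\in\cC_{\gamma,n}$, then
$w^*$ satisfies \eqref{eq:feasible}, so $\hmu^*\in\cI$. Since $\pi_i\le1$,
\[
\Delta(\mu,\cI)\le|\hmu^*-\mu|=\frac{|\sum_i X_i|}{\sum_i\pi_i^{-1}}\le|\bar X| .
\]
Split each $X_i$ according to whether $|X_i|\le n^{1/4}$, and center both parts.
Bounding the average of the first parts by its standard deviation, and that of
the second by the triangle inequality, gives
\[
\E|\bar X|\le n^{-1/4}+2\,\E\big[|X_1|\,\ind{|X_1|>n^{1/4}}\big]\to0 .
\]
Hence
$\P[\Delta(\mu,\cI)>\varepsilon]\le
\P[\hF^*\notin\cC_{\gamma,n}]+\E|\bar X|/\varepsilon\to0$
for every $\varepsilon>0$. \qed

\subsection*{Proof of Lemma \ref{lemm:thin}}

We use the classical Dvoretzky--Kiefer--Wolfowitz inequality
(\citealp{Mas}; see \citealp{Ree} for a short proof): the empirical distribution
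function $G_M$ of $M\ge1$ independent draws from $G$ satisfies
$\P[\|G_M-G\|\ge s]\le2e^{-2Ms^2}$ for all $s>0$.

For $b\in\R^n$, define the convex function
\[
T(b)=\sup_y\Big|\sum_i b_i\big(\ind{Y_i\le y}-G(y)\big)\Big|-t\sum_i b_i .
\]
We must bound $\P[T(v)\ge0]$. Given all the pairs $(Y_i,v_i)$, draw independent
$B_i\sim\mathrm{Bernoulli}(v_i)$. Then $M=\sum_iB_i$ is
$\mathrm{Binomial}(n,q)$ and, given $B$, the $Y_i$ with $B_i=1$ are independent
draws from $G$. Thus $T(B)=M(\|G_M-G\|-t)$, read as zero if $M=0$. For every
real $x$,
\[
\P[T(B)\ge x\mid M]\le2e^{-2Mt^2-4tx}.
\]
Indeed, if $Mt+x\le0$, the right side is at least $2$. If $Mt+x>0$, the left
side vanishes for $M=0$, and for $M\ge1$ we apply the classical inequality with
$s=t+x/M$. Jensen's inequality, applied to the average over $B$, now gives
\begin{align*}
\P[T(v)\ge0]&\le\E\big(1+4tT(v)\big)_+\le\E\big(1+4tT(B)\big)_+
=\int_0^\infty\P\Big[T(B)\ge\frac{s-1}{4t}\Big]\,ds\\
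&\le2\,\E\big[e^{-2Mt^2}\big]\int_0^\infty e^{1-s}\,ds
=2e\,\big\{1-q(1-e^{-2t^2})\big\}^n .
\end{align*}
The claim follows from $1-z\le e^{-z}$. \qed

\subsection*{Proof of Corollary \ref{coro:sets}}

Let $D=\|\hF^*-F\|$, so that $D/d_n\to_p0$ by \eqref{eq:dkw}. The inclusion in
(a) holds whenever $D\le d_n$, and that in (b) whenever $2D\le d_n$.

For (c), put $\psi(a,x)=\max\{ax,\ 1-\gamma a(1-x)\}$ and
$a=n\min_iw_i^*\in[1/\gamma,1]$. Every oracle weight lies in
$[a/n,\gamma a/n]$, so $\hF^*\ge\psi(a,\hS)$. Considering $y\le m$ and $y>m$
separately shows that
\[
U_m=\psi(a_m,\hS_d),\qquad a_m=1/\{\gamma-(\gamma-1)\hS_d(m)\}\le1 .
\]
Almost surely the sample has no ties, so as $m$ increases, $a_m$ rises from
$1/\gamma$ in steps of at most $\gamma/n$. Choose $m$ to maximize $a_m$ subject
to $a_m\le a$. Either $a-a_m\le\gamma/n$, or we may take $m$ beyond all the
data, in which case $U_m=a_m\hS_d\le a\hS_d$. In both cases
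$U_m\le\psi(a,\hS_d)+\gamma^2/n$. The slope of $\psi(a,\cdot)$ is at least
$1/\gamma$, and $U_m$ vanishes wherever $\hS_d$ does. Therefore
\[
U_m\le\big(\hF^*-d_n/\gamma+\gamma^2/n\big)_+ .
\]
With probability tending to one, $2D\le d_n/\gamma-\gamma^2/n$, and then
$U_m\le(F-D)_+\le\hF^*$. A distribution function with a log-concave density is
log-concave \citep{Pre}. So is $(F-D)_+$, because $z\mapsto\log(e^z-D)$ is
increasing and concave on $\{z:e^z>D\}$. Hence $L_m\le(F-D)_+\le\hF^*$.

Validity follows from Theorem \ref{theo:main}. In case (c), the argument is run
for both $Y$ and $-Y$, which places $\hmu^*$ between the two endpoints with
probability tending to one. \qed

\subsection*{Proof of Proposition \ref{prop:tail}}

Write $Y=F^{-1}(U)$ with $U$ uniform in the population, randomizing
independently at atoms. Since $Y\le y$ exactly when $U\le F(y)$, replacing $Y$
by $U$ can only increase $\|\hF^*-F\|$. We may thus assume that $F$ is uniform
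on $(0,1)$.

Let $G_j$ be the uniform distribution function on $I_j=((j-1)/k,\,j/k]$. Let
$\hG_j$ be the oracle-weighted empirical distribution function of the
observations in $I_j$, with $\hG_j=G_j$ if there are none. Put
$Z_j=\hF^*(j/k)-j/k$, so that $Z_0=Z_k=0$. For $y\in I_j$ and $c=\hG_j(y)$,
\[
\hF^*(y)-y=(1-c)Z_{j-1}+cZ_j+\{\hG_j(y)-G_j(y)\}/k .
\]
It follows that
\begin{equation}\label{eq:split}
\|\hF^*-F\|\le\max_j|Z_j|+k^{-1}\max_j\|\hG_j-G_j\| .
\end{equation}
For the last term, use Lemma \ref{lemm:thin} with
$v_i=\ind{Y_i\in I_j}\,\pi_{\min}/\pi_i$, for which $G=G_j$ and
$q\ge1/(k\gamma)$. Taking $t=x\{k\gamma/(4n)\}^{1/2}$ gives
\begin{equation}\label{eq:cell}
\limsup_{n\to\infty}\
\P\Big[\sqrt n\,k^{-1}\|\hG_j-G_j\|\ge x\sqrt{\gamma/(4k)}\Big]
\le2e\cdot e^{-x^2/2}.
\end{equation}
For the first term, the univariate central limit theorem, Slutsky's lemma and
\eqref{eq:model} show that $\sqrt n\,Z_j$ has a centered normal limit with
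variance
\[
\tau^2=\Ep[\pi]\,\Ep[h/\pi],\qquad h=(\ind{Y\le j/k}-j/k)^2 .
\]
Here $0\le h\le1$ and $\Ep[h]\le1/4$. Rescaling $\pi$ does not change $\tau^2$,
so suppose that $1\le\pi\le\gamma$, and let $p=\Ep[\pi]$. The inequalities
$1/\pi\le1$ and $1/\pi\le(1+\gamma-\pi)/\gamma$ give
\[
\tau^2\le\min\big\{p/4,\ \ p(\gamma+1/4-p)/\gamma\big\}.
\]
The two expressions agree at $p=(3\gamma+1)/4$. The first is increasing, and the
second is decreasing beyond that point, so $\tau^2\le V_\gamma$. Therefore
$\limsup_n\P[\sqrt n\,|Z_j|\ge x\sqrt{V_\gamma}]\le2e^{-x^2/2}$. Together with
\eqref{eq:split} and \eqref{eq:cell}, a union bound proves \eqref{eq:tail},
since $2+2e<8$.

Finally, let $\lambda_k=[1+\{\gamma/(4kV_\gamma)\}^{1/2}]^{-2}$, and take
$x^2=2\lambda_k\log(1/\alpha)$ in \eqref{eq:tail}. This gives
$\limsup_n\rho_{\alpha,n}\le8k\,\alpha^{\lambda_k}$, so the left side of
\eqref{eq:rho} is at least $\lambda_k$ for every $k$. Since $\lambda_k\to1$,
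the proof is complete. \qed

\end{document}
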